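\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\hn}[2]{\|#1\|_{H^{#2}}}
\newcommand{\vn}[2]{\|#1\|_{V^{#2}}}
\newcommand{\xn}[2]{\|#1\|_{X^{#2}_T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\ph}{\varphi}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title[A short proof of the stability of vacuum]{A short proof of the stability of vacuum for the Boltzmann equation with moderately soft potentials}
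\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chaturvedi proved that the vacuum is globally stable for the non-cutoff Boltzmann equation on $\R^3$ when $s\in(0,1)$ and $\gamma+2s\in(0,2)$. We give a short, self-contained proof of this theorem, with the same hypotheses on the data and the same existence and uniqueness classes. The endpoints $\gamma+2s=0$ and $\gamma+2s=2$ are included.

The collision integral is written in Carleman's variables and is split once, at $|v'-v|=(1+t)^{-1}$. The required bounds then follow from Taylor's formula and one Cauchy--Schwarz inequality. No null structure, dyadic decomposition, fractional Sobolev space or prior local existence theorem is needed, and all $s\in(0,1)$ are treated together.
\end{abstract}

\maketitle

\section{Introduction}

The density $f(t,x,v)\ge0$ of a dilute gas, with $t\ge0$ and $x,v\in\R^3$, evolves by the Boltzmann equation
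\begin{equation}\label{e.boltz}
\partial_tf+v\cdot\nabla_xf=Q(f,f).
\end{equation}
The collision operator acts in $v$ and is given by
\begin{gather*}
Q(f,g)(v)=\int_{\R^3}\int_{\mathbb S^2}B(v-v_*,\sigma)\,[f(v_*')g(v')-f(v_*)g(v)]\dd\sigma\dd v_*,\\
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\end{gather*}
Let $\theta$ be the angle between $\sigma$ and $v-v_*$.

\medskip\noindent\textbf{Assumptions on the kernel.}
\begin{itemize}
\item $B=\Phi(|v-v_*|)\,b(\cos\theta)$, and $b$ vanishes for $\theta>\pi/2$.
\item $0\le b(\cos\theta)\sin\theta\le C_b\,\theta^{-1-2s}$ for some $s\in(0,1)$. No lower bound is needed.
\item $\Phi(R)=C_\Phi R^\gamma$, with $C_\Phi\ge0$ and $\gamma+2s\in[0,2]$.
\end{itemize}
As usual, the singular integral is the limit of its cut-off versions; see Section~\ref{s.carleman}. We write $\jap\cdot=(1+|\cdot|^2)^{1/2}$. The spaces $E^k_T$ and $Y^k$ below are those of \cite{Ch21} and are recalled in Section~\ref{s.notation}.

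\begin{theorem}\label{t.main}
Let $d_0>0$ and $\delta\in(0,2-2s]$, and set $d(t)=d_0(1+(1+t)^{-\delta})$. There is $\eps_0>0$, depending only on $d_0$, $\delta$ and the constants in the assumptions on $B$, with the following property. Suppose that $f_\ini\ge0$ and
\[
\sum_{|\alpha|+|\beta|\le10}\big\|\jap{x-v}^2\partial_x^\alpha\partial_v^\beta\big(e^{2d_0\jap v^2}f_\ini\big)\big\|_{L^2_xL^2_v}^2\le\eps^2
\]
for some $\eps\in[0,\eps_0]$. Then \eqref{e.boltz} has a global classical solution $f\ge0$ with $f(0)=f_\ini$. For every $T\in(0,\infty)$, the function $g=e^{d(t)\jap v^2}f$ satisfies
\[
g\in E^{10}_T\cap C^0([0,T);Y^{10}),\qquad \|g\|_{E^{10}_T}\le C\eps,
\]
with $C$ independent of $T$. Moreover, $f$ is the only solution on $[0,T)$ with datum $f_\ini$ for which $g\in E^4_T\cap C^0([0,T);Y^4)$.
\end{theorem}

The main theorem of Chaturvedi \cite[Theorem 1.1]{Ch21} is the case $\gamma+2s\in(0,2)$ and $\delta=\min\{\frac{1-s}4,\frac1{10},\frac{\gamma+2s}8\}$. The contribution of this paper is the proof. It quotes no result from kinetic theory. Beyond elementary analysis, it uses only the Sobolev embedding and trace theorems and the Lions--Magenes lemma.

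\subsection{Related works}
\begin{enumerate}
\item \textbf{Stability of vacuum.} For cut-off kernels the subject begins with Illner and Shinbrot \cite{IlSh84}. Luk \cite{Luk19} treated the Landau equation with moderately soft potentials, and Chaturvedi treated hard potentials \cite{Ch22} and the non-cutoff Boltzmann equation \cite{Ch21}. The weight $\jap{x-(1+t)v}^2e^{d(t)\jap v^2}$ is taken from \cite{Ch21}, which follows \cite{Luk19} and, for the decreasing Gaussian, \cite{AMUXY10}. The proof in \cite{Ch21} combines the dyadic decomposition of \cite{GrSt11}, the kernel estimates of \cite{Sil16,ImSi20}, the vector fields of \cite{Sm16} and Luk's null structure. It reduces the nonlinearity to twelve families of error terms, and it refers to the methods of \cite{AMUXY10,HST20} for local existence.

\item \textbf{Rescaled variables.} The fact that a change of variables absorbs the dispersion and leaves a factor $t^{-3-\gamma}$ in front of $Q$ is not new. He and Li \cite{HeLi23} used it to prove the stability of travelling Maxwellians for $\gamma\in(-2,0)$, and they observed that their method also applies near vacuum. Together with \cite{Ch21}, theirs is the closest earlier work. It requires high moments in both $x$ and $v$, and it covers neither $\gamma\ge0$ nor the data of Theorem~\ref{t.main}. The form of the rescaling used here is the ``leaf identity'' of X.~Li \cite{Li26} for the Landau equation. A related pseudo-conformal transformation is used for Vlasov--Poisson in \cite{FOPW23}.

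\item \textbf{The non-cutoff operator.} The parametrization of collisions by two orthogonal vectors goes back to Carleman \cite{Ca33}; see \cite{Sil16,AHL19} for its use without cut-off. Lemma~\ref{l.cancel} is the cancellation lemma of \cite{ADVW00}. Separating the symmetric and antisymmetric parts of the kernel is an idea from \cite{ImSi20}. The integration by parts at the penultimate order is due to Henderson, Snelson and Tarfulea \cite{HST20}, and is also used in \cite{Ch21}. Inequalities like \eqref{e.povzner} are familiar from the theory with polynomial weights; see for instance \cite{HTT}. For continuity in time we use the argument of Bona and Smith \cite{BoSm75}. We prove all of these in the form we need.
\end{enumerate}

\subsection{Proof strategy}
Write $\tau=1+t$.
\begin{enumerate}
\item \textbf{Dispersion.} In the variables $(v,u)=(v,\tau v-x)$ the transport term disappears, and the energy of \cite{Ch21} becomes the ordinary $H^{10}(\R^6)$ norm of a weighted unknown $G$. Collisions act along three-dimensional planes in $\R^6$. The dispersive estimate is the trace theorem on these planes.

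\item \textbf{Where to split.} A free solution, like the weight $\jap u^2$, varies on the scale $\tau^{-1}$ in $v$. If the collision integral is split at $|v'-v|\approx1$, as in \cite{Ch21}, two differences of the weight cost $\tau^2$. Against the decay $\tau^{-3}$ of the density this just fails to be integrable, and a null structure is needed. We split at $|v'-v|=\tau^{-1}$. Then both pieces cost only $\tau^{2s}$, and $\tau^{2s-3}$ is integrable.

\item \textbf{One inequality.} In Carleman's variables every change of variables we need is a translation or a reflection. Taylor's formula on the near piece, and a pointwise bound for the weights on the far piece, both lead to the trilinear inequality of Lemma~\ref{l.tri}. The exponent $2$ in the weight $\jap u^2$ suffices because $\jap u^{-2}\in L^2(\R^3)$.

\item \textbf{Derivative loss and existence.} We bound $Q$ as an operator of order two. This leaves the top and the penultimate orders, and each is handled by a short symmetrization. The estimates are uniform for a family of compactly supported kernels. For such kernels the equation is solved by Picard iteration, and we pass to the limit.
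\end{enumerate}

\subsection{Paper organization}
Section~\ref{s.notation} fixes the variables and the norms. Section~\ref{s.carleman} rewrites the collision operator and proves the trilinear inequality. Section~\ref{s.setup} derives the weighted equation, and Section~\ref{s.est} contains the collision estimates. The cut-off problem is solved in Section~\ref{s.cutoff}, and Theorem~\ref{t.main} is proved in Section~\ref{s.proof}.

\section{Notations and spaces}\label{s.notation}

\textbf{Constants.} Constants in $\lesssim$ and $\approx$ may depend on $\gamma,s,C_b,C_\Phi,d_0,\delta$ and on the number of derivatives taken. They do not depend on $t$, on $T$, or on the cut-off parameter $n$ introduced below. We put
\[
\tau=1+t,\qquad \lambda=-d'(t)=\delta d_0\tau^{-1-\delta}.
\]
Thus $d_0\le d\le2d_0$ and $\int_0^\infty\lambda\dd t=d_0$. Since $\delta\le2-2s$, we have $\tau^{2s-3}\lesssim\lambda$.

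\textbf{Energy norms.} Let $Y_i=\tau\partial_{x_i}+\partial_{v_i}$ and $g_{\alpha\beta\omega}=\jap{x-\tau v}^2\partial_x^\alpha\partial_v^\beta Y^\omega g$. Following \cite{Ch21},
\[
\|g\|_{E^k_T}^2=\sum_{|\alpha|+|\beta|+|\omega|\le k}(1+T)^{-2|\beta|}\Big(\|g_{\alpha\beta\omega}\|^2_{L^\infty([0,T];L^2_{x,v})}+\|\tau^{-\frac{1+\delta}2}\jap vg_{\alpha\beta\omega}\|^2_{L^2([0,T];L^2_{x,v})}\Big).
\]
The notation $g\in C^0([0,T);Y^k)$ means that $t\mapsto g_{\alpha\beta\omega}(t)$ is continuous into $L^2_{x,v}$ whenever $|\alpha|+|\beta|+|\omega|\le k$.

\textbf{Moving variables.} Set $u=\tau v-x$ and $z=(v,u)\in\R^6$, so that $\dd z=\dd x\dd v$. For functions of $z$, let $(\cdot,\cdot)_k$ be the usual inner product of $H^k=H^k(\R^6)$, with $(\cdot,\cdot)=(\cdot,\cdot)_0$, and let
\[
\vn\ph k^2=\sum_{|\alpha|\le k}\|\jap v\partial_z^\alpha\ph\|_{L^2}^2,\qquad
\xn Gk^2=\|G\|_{L^\infty([0,T];H^k)}^2+\int_0^T\lambda\vn Gk^2\dd t .
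\]
In the variables $(t,z)$, the operators $\partial_t+v\cdot\nabla_x$, $\partial_x$, $Y$ and $\partial_v$ become $\partial_t$, $-\partial_u$, $\partial_v$ and $\partial_v+\tau\partial_u$. Hence the terms of $E^k_T$ with $\beta=0$ control all the others. As every derivative of $\jap u^{\pm2}$ is $O(\jap u^{\pm2})$, we get
\begin{equation}\label{e.equiv}
\|g\|_{E^k_T}\approx\xn Gk\qquad\text{for } G(t,z)=\jap u^2g(t,\tau v-u,v).
\end{equation}
The change of variables is linear and depends continuously on $t$. So $g\in C^0([0,T);Y^k)$ if and only if $G\in C([0,T);H^k)$.

\textbf{Shifts.} Adding $h/\tau$ to the velocity at fixed $x$ moves $z$ to
\[
z_h=(v_h,u+h),\qquad v_h=v+h/\tau\qquad(h\in\R^3).
\]
This is a translation of $\R^6$, and $(z_h)_w=z_{h+w}$. The set $\{z_w:w\in\R^3\}$ is an affine $3$-plane with area element $(1+\tau^{-2})^{3/2}\dd w$. The trace theorem therefore gives $\sup_z\int|a(z_w)|^2\dd w\lesssim\hn a2^2$. The substitution $(z,w)\mapsto(z_w,-w)$ exchanges $a$ and $\ph$ in the next integral, so
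\begin{equation}\label{e.trace}
\Big(\iint|a(z_w)\ph(z)|^2\dd w\dd z\Big)^{1/2}\lesssim\min\big\{\hn a2\hn\ph0,\ \hn a0\hn\ph2\big\}.
\end{equation}
We also use that $H^4\subset L^\infty$, and that $H^k$ is an algebra for $k\ge4$.

\section{Carleman's form of the collision operator}\label{s.carleman}

Fix $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For $n\in\mathbb N$, let $Q_n$ be the collision operator with kernel $B_n=\Phi_nb_n$, where
\[
\Phi_n(R)=\chi(n^{-1}\log R)\,\Phi(R),\qquad b_n=b\,\one_{\theta\ge1/n}.
\]
The index $n=\infty$ refers to $B$ itself. We have $\Phi_n+R|\Phi_n'|\lesssim R^\gamma$ for all $n\le\infty$.

Describe a collision by the vectors $w=v_*'-v$ and $h=v'-v$, and write $r=|w|$, $\rho=|h|$, $R=|v-v_*|$. Then
\[
w\perp h,\qquad v_*=v+w+h,\qquad r=R\cos\tfrac\theta2,\qquad \rho=R\sin\tfrac\theta2\le r .
\]
Let $\nu_n$ be the image of $B_n\dd\sigma\dd v_*$ under $(v_*,\sigma)\mapsto(w,h)$. It does not depend on $v$, and it is invariant under rotations. Hence, with $w=re_1$ and $h=\rho e_2$,
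\begin{equation}\label{e.nu}
\dd\nu_n=8\pi^2\,\Phi_n(R)R^2\dd R\ \,b_n(\cos\theta)\sin\theta\dd\theta\ \dd e,
\end{equation}
where $\dd e$ is the rotation invariant probability measure on orthonormal pairs $(e_1,e_2)$. In particular, $\nu_n$ is invariant under $(w,h)\mapsto(w,-h)$. For $n<\infty$ it is finite and compactly supported, and its density with respect to $\nu_\infty$ lies in $[0,1]$ and tends to $1$. Since $\dd r\dd\rho=\frac R2\dd R\dd\theta$, $R\approx r$ and $\theta\approx\rho/r$, formula \eqref{e.nu} gives
\begin{equation}\label{e.mu}
\min\{1,\rho^2\}\dd\nu_n\lesssim r^{\gamma+2s}\dd\mu,\qquad
\dd\mu:=\one_{\rho\le r}\,\frac{\min\{1,\rho^2\}}{\rho^{1+2s}}\dd\rho\ r^2\dd r\dd e .
\end{equation}

\begin{lemma}\label{l.cancel}
For $n<\infty$ and bounded continuous $f,g$,
\begin{equation}\label{e.Q}
Q_n(f,g)(v)=\int f(v+w)\,[g(v+h)-g(v)]\dd\nu_n+g(v)\int S_n(w)f(v+w)\dd w .
\end{equation}
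Here $S_n$ has compact support, $|S_n(w)|\lesssim|w|^\gamma$, and $S_n(w)\to S_\infty(w)=c|w|^\gamma$ for $w\neq0$, with a constant $c$.
\end{lemma}

\begin{proof}
By definition, $Q_n(f,g)(v)=\int[f(v+w)g(v+h)-f(v+w+h)g(v)]\dd\nu_n$. Given $R$ and $\theta$, the vectors $w$ and $w+h$ are uniformly distributed on the spheres of radii $\kappa R$ and $R$, where $\kappa=\cos\frac\theta2$. So \eqref{e.nu} gives
\[
\int[f(v+w)-f(v+w+h)]\dd\nu_n=\int S_n(w)f(v+w)\dd w,
\]
with
\[
S_n(w)=2\pi\int_0^{\pi/2}\big[\kappa^{-3}\Phi_n(|w|/\kappa)-\Phi_n(|w|)\big]\,b_n\sin\theta\dd\theta .
\]
The bracket is $O(\theta^2|w|^\gamma)$, and $\theta^{1-2s}$ is integrable. This gives the bound, and the limit follows by dominated convergence.
\end{proof}

\textbf{Convention.} In an integral against $\nu_n$, the integrand is always replaced by its even part in $h$. This changes nothing for $n<\infty$. For $n=\infty$ it gives a meaning to \eqref{e.Q}, and the result is $Q=\lim Q_n$. The limit exists by dominated convergence for all the functions we consider; see Lemma~\ref{l.low}.

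\medskip
The collision estimates rest on the next lemma. Define
\[
\Theta=\frac1{\jap{u+w}^2}+\one_{\rho>1}\,\frac{\rho^2}{r^2}\,\frac1{\jap{u+h}^2}.
\]

\begin{lemma}\label{l.tri}
Uniformly in $\eta,\eta'\in\R$,
\[
\iint\Theta\,|a(z_{w+\eta h})\,\ph(z_{\eta'h})\,\psi(z)|\dd\mu\dd z\lesssim\min\big\{\hn a2\hn\ph0,\ \hn a0\hn\ph2\big\}\hn\psi0 .
\]
\end{lemma}

\begin{proof}
For any $\phi\ge0$ on $\R^3$ we have
\begin{equation}\label{e.marg}
\int\phi(w+\eta h)\dd\mu\lesssim\int_{\R^3}\phi .
\end{equation}
Indeed, given $r$ and $\rho$, the vector $w+\eta h$ is uniformly distributed on the sphere of radius $\ell=(r^2+\eta^2\rho^2)^{1/2}$. For fixed $\rho$ we have $r^2\dd r\le\ell^2\dd\ell$, and the integral in $\rho$ converges because $0<s<1$. Next, $\int_\rho^\infty r^{-2}\dd r=\rho^{-1}$ gives
\[
\int_{\rho>1}\frac{\rho^4}{r^4}\,\phi(h)\dd\mu=\int_1^\infty\!\!\int\phi(\rho e_2)\,\rho^{2-2s}\dd e\dd\rho\le\int_{\R^3}\phi .
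\]
These two bounds, with $\phi=\jap{u+\cdot}^{-4}$, show that $\int\Theta^2\dd\mu\lesssim1$ for every $z$. By the Cauchy--Schwarz inequality, the integral in the lemma is at most
\[
C\hn\psi0\Big(\iint|a(z_{w+\eta h})\,\ph(z_{\eta'h})|^2\dd\mu\dd z\Big)^{1/2}.
\]
Translate $z$ to $z_{-\eta'h}$, apply \eqref{e.marg} with $\eta-\eta'$, and then apply \eqref{e.trace}.
\end{proof}

\section{The weighted equation and its energy estimate}\label{s.setup}

Let $F(t,z)=f(t,\tau v-u,v)$, so that $f(t,x,v+h/\tau)=F(t,z_h)$. The measures $\nu_\infty$ and $S_\infty\dd w$ are homogeneous of degree $3+\gamma$. Dilating $(w,h)$ by $\tau$ in \eqref{e.Q} therefore turns \eqref{e.boltz} into the case $n=\infty$ of
\begin{equation}\label{e.F}
\partial_tF=\cQ_n(F,F),
\end{equation}
where
\begin{equation}\label{e.cQ}
\cQ_n(a,\ph)(z)=\tau^{-3-\gamma}\Big\{\int a(z_w)\,[\ph(z_h)-\ph(z)]\dd\nu_n+\ph(z)\int S_n(w)\,a(z_w)\dd w\Big\}.
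\end{equation}
For $n<\infty$ we call \eqref{e.F} the cut-off problem.

Put $W=\jap u^2e^{d(t)\jap v^2}$ and $G=WF$, in agreement with \eqref{e.equiv}. When $w\perp h$ we have $|v|^2+|v_{w+h}|^2=|v_w|^2+|v_h|^2$. Hence $W(z)/(W(z_w)W(z_h))$ equals
\[
\Omega_0(z,w,h):=e^{-d(t)\jap{v_{w+h}}^2}\,\frac{\jap u^2}{\jap{u+w}^2\jap{u+h}^2}.
\]
We take this formula as the definition of $\Omega_0$ for all $w,h$. From now on, $\Omega$ denotes $\Omega_0$ or any of its derivatives in $(z,h)$. Define
\begin{equation}\label{e.Gamma}
\begin{split}
\Gamma_\Omega(a,\ph)(z)=\tau^{-3-\gamma}\Big\{&\int a(z_w)\,[\Omega(z,w,h)\ph(z_h)-\Omega(z,w,0)\ph(z)]\dd\nu_n\\
&+\ph(z)\int S_n(w)\,\Omega(z,w,0)\,a(z_w)\dd w\Big\},
\end{split}
\end{equation}
and $\Gamma=\Gamma_{\Omega_0}$, suppressing $n$ and $t$. Then $\Gamma(a,\ph)=W\cQ_n(a/W,\ph/W)$, and \eqref{e.F} is equivalent to
\begin{equation}\label{e.G}
\partial_tG+\lambda\jap v^2G=\Gamma(G,G).
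\end{equation}
Since $\gamma+2s\in[0,2]$ and $\tau^{2s-3}\lesssim\lambda$, we obtain from \eqref{e.mu} and Lemma~\ref{l.cancel} that
\begin{align}
\tau^{-3-\gamma}\min\{1,\rho^2\}\dd\nu_n&\lesssim\tau^{2s-3}(r/\tau)^{\gamma+2s}\dd\mu\lesssim\lambda\jap{r/\tau}^2\dd\mu,\label{e.decay}\\
\tau^{-3-\gamma}|S_n(w)|&\lesssim\lambda\big(\jap{r/\tau}^2+r^\gamma\one_{r\le1}\big).\label{e.decayS}
\end{align}
In \eqref{e.decayS} we used $r^\gamma\le r^{\gamma+2s}$ for $r\ge1$, and $\tau^{-3-\gamma}\le\tau^{2s-3}$ for $r\le 1$. The factor $\jap{r/\tau}^2$ is absorbed as follows.

\begin{lemma}\label{l.weights}
We have
\begin{align}
\jap{r/\tau}^2|\Omega(z_p,w,q)|&\lesssim\jap v^2\jap{u+w}^{-2}&&\text{if }|p|,|q|\le1,\label{e.wnear}\\
\jap{r/\tau}^2|\Omega(z,w,h)|&\lesssim\jap v\jap{v_h}\,\Theta&&\text{if }w\perp h\text{ and }1<\rho\le r.\label{e.wfar}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $\Omega_0$ and using $\tau\ge1$ gives
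\begin{equation}\label{e.symbol}
|\Omega(z,w,h)|\lesssim e^{-\frac{d_0}2|v_{w+h}|^2}\,\frac{\jap u^2}{\jap{u+w}^2\jap{u+h}^2}.
\end{equation}
This implies \eqref{e.wnear}, because $r/\tau\le|v_{w+p+q}|+|v|+2$.

For \eqref{e.wfar}, note that $r/\tau=|v_{w+h}-v_h|$ and $r/\tau\le|v_{w+h}-v|$. Hence $\jap{r/\tau}^2\lesssim\jap{v_{w+h}}^2\jap v\jap{v_h}$, and the Gaussian absorbs the first factor. Also $r\le|w-h|\le|u+w|+|u+h|$, so
\begin{equation}\label{e.povzner}
|u|\le|u+h|+\frac\rho r\,r\le2|u+h|+\frac\rho r|u+w| .
\end{equation}
Thus the quotient in \eqref{e.symbol} is $O(\Theta)$.
\end{proof}

\begin{lemma}\label{l.energy}
Let $G,\cR\in C([0,T];H^k)$ satisfy $\partial_tG+\lambda\jap v^2G=\cR$. Then
\[
\xn Gk^2\lesssim\hn{G(0)}k^2+\int_0^T\max\{(\cR,G)_k,0\}\dd t .
\]
\end{lemma}

\begin{proof}
Suppose first that $G$ and $\cR$ vanish for large $|v|$. The Leibniz rule gives $(\jap v^2G,G)_k\ge\vn Gk^2-C\vn Gk\hn Gk$, and so
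\[
\frac{\mathrm d}{\mathrm dt}\hn Gk^2+\lambda\vn Gk^2\le C\lambda\hn Gk^2+2(\cR,G)_k .
\]
The claim follows from Gr\"onwall's inequality, since $\int_0^\infty\lambda\dd t=d_0$. In general, multiply the equation by $\chi(|v|/N)$ and let $N\to\infty$.
\end{proof}

\section{Estimates for the collision term}\label{s.est}

The goal of this section is the following lemma.

\begin{lemma}\label{l.main}
Let $n<\infty$ and $7\le k\le12$. If $a\ge0$, then
\begin{equation}\label{e.mainA}
(\Gamma(a,\ph),\ph)_k\le C\lambda\big(\hn a{10}\vn\ph k+\hn ak\vn\ph{k-3}\big)\vn\ph k .
\end{equation}
For $a$ of any sign,
\begin{equation}\label{e.mainB}
|(\Gamma(a,\ph),\psi)_k|\le C\lambda\big(\hn ak\vn\ph{10}+\hn a{k-3}\vn\ph{k+2}\big)\vn\psi k .
\end{equation}
The constant $C$ is independent of $n$ and $t$.
\end{lemma}

Write $\Gamma_\Omega=\cN_\Omega+\cZ_\Omega$, where $\cN_\Omega$ is the part $\rho\le1$ of the first integral in \eqref{e.Gamma}. The remainder $\cZ_\Omega$ loses no derivatives.

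\begin{lemma}\label{l.zero}
For $n\le\infty$,
\[
|(\cZ_\Omega(a,\ph),\psi)|\lesssim\lambda\min\big\{\hn a4\vn\ph0,\ \hn a0\vn\ph4\big\}\vn\psi0 .
\]
\end{lemma}

\begin{proof}
By \eqref{e.decay} and Lemma~\ref{l.weights}, the region $\rho>1$ contributes at most
\[
C\lambda\iint\Theta\,|a(z_w)|\,\big(\jap{v_h}|\ph(z_h)|+\jap v|\ph(z)|\big)\,\jap v|\psi(z)|\dd\mu\dd z .
\]
Apply Lemma~\ref{l.tri} to $a$, $\jap v\ph$ and $\jap v\psi$. By \eqref{e.decayS}, \eqref{e.wnear} and \eqref{e.symbol}, the term with $S_n$ contributes at most
\[
C\lambda\iint\Big(\frac{\jap v^2}{\jap{u+w}^2}+r^\gamma\one_{r\le1}\Big)|a(z_w)\ph(z)\psi(z)|\dd w\dd z .
\]
For the first summand use the Cauchy--Schwarz inequality and \eqref{e.trace}. For the second, note that $r^\gamma\one_{r\le1}$ is integrable, and put either $a$ or $\ph$ in $L^\infty$.
\end{proof}

To treat $\cN_\Omega$ we suppress $w$ and abbreviate
\[
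I[\,\cdot\,]=\tau^{-3-\gamma}\iint_{\rho\le1}(\,\cdot\,)\dd\nu_n\dd z,\qquad K(z,h)=\Omega(z,w,h)\,a(z_w),\qquad K_0=K(z,0).
\]
We also write $\ph'=\ph(z_h)$. Then
\begin{equation}\label{e.N}
(\cN_\Omega(a,\ph),\psi)=I[(K\ph'-K_0\ph)\psi].
\end{equation}
For a function $P$ of $h$, Taylor's formula reads
\begin{equation}\label{e.taylor}
\frac{P(h)+P(-h)}2-P(0)=\frac12\int_{-1}^1(1-|\eta|)\,h_ih_j(\partial_i\partial_jP)(\eta h)\dd\eta ,
\end{equation}
with summation over $i,j$. For Sobolev functions we use it as an identity for almost every $z$. Since $\tau\ge1$, an $h$-derivative of a shifted function is bounded by its $z$-gradient. Every Taylor remainder below is therefore controlled by the following consequence of \eqref{e.decay}, \eqref{e.wnear} and Lemma~\ref{l.tri}: for $\eta_1,\eta_2,\eta_3\in[-1,1]$,
\begin{equation}\label{e.near}
\begin{split}
I\big[\rho^2\,|\Omega(z_{\eta_1h},w,\eta_2h)\,&a(z_{w+\eta_1h})\,\ph(z_{\eta_3h})\,\psi(z)|\big]\\
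&\lesssim\lambda\min\big\{\hn a2\vn\ph0,\ \hn a0\vn\ph2\big\}\vn\psi0 .
\end{split}
\end{equation}

\subsection{Lower order terms}

\begin{lemma}\label{l.low}
For $n\le\infty$,
\[
|(\Gamma_\Omega(a,\ph),\psi)|\lesssim\lambda\min\big\{\hn a4\vn\ph2,\ \hn a0\vn\ph4\big\}\vn\psi0 .
\]
If the right side is finite, then $(\Gamma_\Omega(a,\ph),\psi)$ converges as $n\to\infty$ to its value for $n=\infty$.
\end{lemma}

\begin{proof}
Apply \eqref{e.taylor} in \eqref{e.N} with $P(h)=\Omega(z,w,h)\ph(z_h)$. No derivative falls on $a$, and at most two fall on $\ph$. So \eqref{e.near} bounds $\cN_\Omega$, and Lemma~\ref{l.zero} bounds $\cZ_\Omega$. In both arguments we integrated the absolute value of the even part of the integrand. The last assertion therefore follows by dominated convergence.
\end{proof}

\subsection{The top order}

Let $n<\infty$. The map $(z,h)\mapsto(z_h,-h)$ preserves $\dd\nu_n\dd z$. It exchanges $\ph$ with $\ph'$, and $K$ with
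\[
\check K(z,h):=K(z_h,-h)=\Omega(z_h,w,-h)\,a(z_{w+h}).
\]
We call this map the reflection. Both $K$ and $\check K$ equal $K_0$ at $h=0$. Applying \eqref{e.taylor} to them puts at most two derivatives on $a$, so \eqref{e.near} gives
\begin{equation}\label{e.pot}
|I[(K-K_0)\ph\psi]|+|I[(\check K-K_0)\ph\psi]|\lesssim\lambda\hn a4\vn\ph0\vn\psi0 .
\end{equation}

\begin{lemma}\label{l.top}
If $a\ge0$ and $n<\infty$, then $(\Gamma(a,\ph),\ph)\le C\lambda\hn a4\vn\ph0^2$. The same holds for $n=\infty$ if $\ph\in V^2$.
\end{lemma}

\begin{proof}
Here $K\ge0$, so $K\ph'\ph\le\frac12K\ph^2+\frac12K\ph'^2$. By the reflection, $I[K\ph'^2]=I[\check K\ph^2]$. Hence
\[
(\cN_{\Omega_0}(a,\ph),\ph)\le\tfrac12I[(K-K_0)\ph^2]+\tfrac12I[(\check K-K_0)\ph^2].
\]
Now use \eqref{e.pot} and Lemma~\ref{l.zero}. The case $n=\infty$ follows by passing to the limit with Lemma~\ref{l.low}.
\end{proof}

\subsection{The penultimate order}

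\begin{lemma}\label{l.pen}
Let $n<\infty$, and let $\partial$ be one of the six derivatives in $z$. Then
\[
|(\Gamma_\Omega(a,\ph),\partial\ph)|\lesssim\lambda\hn a5\vn\ph1^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{l.zero} it suffices to treat $\cN_\Omega$. Let $\psi=\partial\ph$. The reflection gives $I[K(\ph'-\ph)\psi']=-I[\check K(\ph'-\ph)\psi]$, and so \eqref{e.N} can be rewritten as
\[
2(\cN_\Omega(a,\ph),\psi)=-I[K(\ph'-\ph)(\psi'-\psi)]+I[(K-\check K)(\ph'-\ph)\psi]+2I[(K-K_0)\ph\psi].
\]
The third term is bounded by \eqref{e.pot}.

In the second term, both $K-\check K$ and $\ph'-\ph$ vanish at $h=0$. Write each as the integral of its derivative along the segment from $0$ to $h$. This gives a factor $\rho^2$, with at most one derivative on each of $a$ and $\ph$, so \eqref{e.near} applies.

In the first term, $(\ph'-\ph)(\psi'-\psi)=\frac12\partial(\ph'-\ph)^2$. After an integration by parts in $z$, this term equals $\frac12I[(\partial K)(\ph'-\ph)^2]$. We have $(\ph'-\ph)^2\lesssim\rho^2\int_0^1|\nabla\ph(z_{\eta h})|^2\dd\eta$. Translating $z$ to $z_{-\eta h}$, we bound the term by
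\[
C\int_0^1I\big[\rho^2\,|(\partial K)(z_{-\eta h},h)|\,|\nabla\ph(z)|^2\big]\dd\eta ,
\]
and \eqref{e.near} applies once more.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.main}]
Derivatives in $z$ commute with shifts. So for $|\alpha|\le k$,
\[
\partial^\alpha\Gamma(a,\ph)=\sum_{\alpha_0+\alpha_1+\alpha_2=\alpha}\frac{\alpha!}{\alpha_0!\,\alpha_1!\,\alpha_2!}\,\Gamma_{\partial^{\alpha_0}\Omega_0}(\partial^{\alpha_1}a,\partial^{\alpha_2}\ph).
\]
Let $i=|\alpha_1|$ and $j=|\alpha_2|$. For \eqref{e.mainA}, pair each term with $\partial^\alpha\ph$.
\begin{itemize}
\item If $j=|\alpha|$, use Lemma~\ref{l.top}.
\item If $j=|\alpha|-1$, then $i\le1$; use Lemma~\ref{l.pen}.
\item If $j\le|\alpha|-2$ and $i\le6$, use the first bound of Lemma~\ref{l.low}.
\item If $i\ge7$, then $j+4\le k-3$; use the second bound of Lemma~\ref{l.low}.
\end{itemize}
The first three cases contribute at most $C\lambda\hn a{10}\vn\ph k^2$, and the last at most $C\lambda\hn ak\vn\ph{k-3}\vn\ph k$.

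For \eqref{e.mainB}, pair with $\partial^\alpha\psi$. If $j\le6$, use the second bound of Lemma~\ref{l.low}. If $j\ge7$, then $i+4\le k-3$, and we use the first.
\end{proof}

\section{Global existence for the cut-off problem}\label{s.cutoff}

\begin{proposition}\label{p.cutoff}
There is $\eps_1>0$ such that the following holds for every $n<\infty$. If $G_\ini\ge0$ and $\hn{G_\ini}{10}\le\eps_1$, then \eqref{e.G} has a solution $G\in C([0,\infty);H^{10})$ with $G(0)=G_\ini$ and $G\ge0$. For all $T$,
\begin{equation}\label{e.bound}
\xn G{10}\lesssim\hn{G_\ini}{10}.
\end{equation}
If $\tilde G$ is the solution for a second such datum, and $\tilde G_\ini\in H^{12}$, then
\begin{align}
\xn{\tilde G}{12}&\lesssim\hn{\tilde G_\ini}{12},\label{e.high}\\
\xn{G-\tilde G}{10}&\lesssim\hn{G_\ini-\tilde G_\ini}{10}+\hn{G_\ini-\tilde G_\ini}7\,\hn{\tilde G_\ini}{12}.\label{e.diff}
\end{align}
\end{proposition}

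\begin{proof}
\emph{Step 1: Local existence.} The measures $\nu_n$ and $S_n\dd w$ are finite and compactly supported. On their supports, the derivatives of $\Omega_0$ are bounded by \eqref{e.symbol}. Since $H^k$ is an algebra, $\Gamma$ is a bounded bilinear map on $H^k$ for $k=10,12$, strongly continuous in $t$, with a norm that depends on $n$. The multipliers $e^{-c\jap v^2}$, $0\le c\le d_0$, are uniformly bounded and strongly continuous on $H^k$. Picard iteration for
\[
G(t)=e^{(d(t)-d(0))\jap v^2}G_\ini+\int_0^te^{(d(t)-d(t'))\jap v^2}\,\Gamma(G,G)(t')\dd t'
\]
thus gives a unique local solution, continuous in $H^k$, if $G_\ini\in H^k$. It continues as long as its $H^k$ norm stays bounded.

\emph{Step 2: Positivity.} On a compact interval of existence, $F=G/W$ is bounded and continuous. By the proof of Lemma~\ref{l.cancel}, equation \eqref{e.F} reads
\[
\partial_tF+\Big(\tau^{-3-\gamma}\int F(z_{w+h})\dd\nu_n\Big)F=\tau^{-3-\gamma}\int F(z_w)F(z_h)\dd\nu_n .
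\]
The coefficient on the left is bounded. With $F^-=\max\{-F,0\}$, the integrand on the right is at least $-\|F\|_{L^\infty}\|F^-\|_{L^\infty}$. Solving this ordinary differential equation at each $z$ gives $\|F^-(t)\|_{L^\infty}\le A\int_0^t\|F^-\|_{L^\infty}\dd t'$ for some finite $A$. Hence $F^-=0$.

\emph{Step 3: Bootstrap.} Lemma~\ref{l.energy} shows that $\xn Gk$ is finite on compact intervals of existence in $H^k$. Combining it with \eqref{e.mainA} and the Cauchy--Schwarz inequality in time, we get
\[
\xn Gk^2\le C\hn{G_\ini}k^2+C\xn G{10}\xn Gk^2\qquad(k=10,12).
\]
Take $k=10$. The norm $\xn G{10}$ is continuous in $T$ and tends to $\hn{G_\ini}{10}$ as $T\to0$. For small $\eps_1$, a continuity argument gives \eqref{e.bound}, and so the solution is global. For $k=12$, applied to $\tilde G$, the last term can now be absorbed. This gives global existence in $H^{12}$ and \eqref{e.high}.

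\emph{Step 4: Differences.} The function $D=G-\tilde G$ solves
\begin{equation}\label{e.D}
\partial_tD+\lambda\jap v^2D=\Gamma(G,D)+\Gamma(D,\tilde G).
\end{equation}
Apply Lemma~\ref{l.energy}, with \eqref{e.mainA} for the first term on the right and \eqref{e.mainB} for the second. For $k=7$ and $k=10$ this yields
\[
\xn Dk^2\lesssim\hn{D(0)}k^2+\eps_1\xn Dk^2+\xn D{k-3}\,\xn{\tilde G}{k+2}\,\xn Dk .
\]
For $k=7$ both of the last two terms are absorbed, so $\xn D7\lesssim\hn{D(0)}7$. Inserting this and \eqref{e.high} in the case $k=10$ gives \eqref{e.diff}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.proof}

We use the Lions--Magenes lemma in the following form \cite[Chapter III, Lemma 1.2]{Te77}. Let $V\subset H\subset V^*$ be Hilbert spaces with dense continuous inclusions, where $H$ is identified with its dual. If $U\in L^2(0,T;V)$ and $\partial_tU\in L^2(0,T;V^*)$, then $U$ agrees almost everywhere with a function in $C([0,T];H)$, and $\frac{\mathrm d}{\mathrm dt}\|U\|_H^2=2\langle\partial_tU,U\rangle_{V^*,V}$.

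\begin{proof}[Proof of Theorem~\ref{t.main}]
The function $G_\ini(z)=\jap u^2e^{2d_0\jap v^2}f_\ini(v-u,v)$ is non-negative, and $\hn{G_\ini}{10}\lesssim\eps$. For small $\eps_0$, Proposition~\ref{p.cutoff} gives solutions $G_n$ of the cut-off problems with this datum.

\emph{Step 1: Existence.} By \eqref{e.bound} and the Sobolev embedding, $F_n=G_n/W$ satisfies $|\partial_z^\alpha F_n|\lesssim e^{-d_0|v|^2/2}$ for $|\alpha|\le2$. So in the formula \eqref{e.cQ} for $\cQ_n(F_n,F_n)$, the two integrands (the first after taking its even part) are bounded by
\[
C\min\{1,\rho^2\}\,e^{-d_0|v_w|^2/2}\qquad\text{and}\qquad C|w|^\gamma e^{-d_0|v_w|^2/2}.
\]
For $(t,z)$ in a compact set we have $e^{-d_0|v_w|^2/2}\le Ae^{-|w|^2/A}$ with a fixed $A$. By \eqref{e.mu} and \eqref{e.marg}, the integrands then have fixed majorants that are integrable for $\nu_\infty$ and for $\dd w$, respectively.

It follows that the $F_n$ are locally Lipschitz in $(t,z)$, uniformly in $n$. A subsequence converges locally uniformly to some $F\ge0$. Set $G=WF$. Then $G_n(t)\rightharpoonup G(t)$ in $H^{10}$ for each $t$, and $\xn G{10}\lesssim\eps$ by lower semicontinuity. Dominated convergence gives
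\[
F(t)=F(0)+\int_0^t\cQ_\infty(F,F)\dd t',
\]
with a continuous integrand. Hence $f(t,x,v)=F(t,v,\tau v-x)$ is a global, non-negative, classical solution of \eqref{e.boltz} with datum $f_\ini$. By \eqref{e.equiv}, $\|g\|_{E^{10}_T}\lesssim\eps$.

\emph{Step 2: Continuity in time.} For $j\in\mathbb N$ let $G^j_\ini=e^{\Delta_z/j}G_\ini$. This function is non-negative, and $\hn{G^j_\ini}{10}\le\hn{G_\ini}{10}$. By Plancherel's theorem and dominated convergence, as $j\to\infty$,
\[
\hn{G_\ini-G^j_\ini}{10}\to0,\qquad\hn{G_\ini-G^j_\ini}7=O(j^{-1}),\qquad\hn{G^j_\ini}{12}=o(j).
\]
Let $G^j_n$ be the corresponding cut-off solutions. For fixed $j$, Step 1 gives a limit $G^j$ along a further subsequence. By \eqref{e.diff} and lower semicontinuity,
\[
\sup_{t\ge0}\hn{G(t)-G^j(t)}{10}\to0\qquad\text{as }j\to\infty .
\]
So it suffices to show that each $G^j$ is continuous in $H^{10}$. By \eqref{e.G} and \eqref{e.mainB},
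\[
|(\partial_tG^j_n,\psi)_{10}|\lesssim\lambda\vn{G^j_n}{12}\vn\psi{10}.
\]
In view of \eqref{e.high}, we may let $n\to\infty$ and conclude that $G^j\in L^2(0,T;V^{10})$ and $\partial_tG^j\in L^2(0,T;(V^{10})^*)$, where the dual is taken with respect to $H^{10}$. The Lions--Magenes lemma applies. Since $G^j$ is continuous in $(t,z)$, it coincides with the continuous representative. Thus $G\in C([0,\infty);H^{10})$, which means that $g\in C^0([0,T);Y^{10})$ for every $T$.

\emph{Step 3: Uniqueness.} Consider a second solution on $[0,T)$, in the sense of distributions, with the same datum and in the class of the theorem. It need not be small or non-negative. By \eqref{e.equiv} it gives a solution $\tilde G\in X^4_T\cap C([0,T);H^4)$ of \eqref{e.G} with $n=\infty$. The difference $D=G-\tilde G$ solves \eqref{e.D}, and $D(0)=0$. By Lemma~\ref{l.low}, $\partial_tD\in L^2(0,T;(V^0)^*)$, so the Lions--Magenes lemma allows us to test \eqref{e.D} with $D$ in $L^2$. Lemmas~\ref{l.top} and~\ref{l.low} give
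\[
\frac12\frac{\mathrm d}{\mathrm dt}\hn D0^2+\lambda\vn D0^2\le C\eps\lambda\vn D0^2+C\lambda\hn D0\vn{\tilde G}4\vn D0 .
\]
For small $\eps_0$ this implies $\frac{\mathrm d}{\mathrm dt}\hn D0^2\le C\lambda\vn{\tilde G}4^2\hn D0^2$. The coefficient is integrable on $[0,T)$, and so $D=0$ by Gr\"onwall's inequality.
\end{proof}

\begin{remark}
The solution approaches a solution of the free transport equation. Indeed, $\partial_tF=W^{-1}\Gamma(G,G)$, so Lemma~\ref{l.low} gives $\|\partial_tF\|_{L^2}\lesssim\eps\lambda\vn G2$. The integral of this over $[t,\infty)$ is $O(\eps^2\tau^{-\delta/2})$. Hence $f(t,x+tv,v)$ converges in $L^2_{x,v}$ at that rate.
\end{remark}

\end{document}
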